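\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Influences in Mixing Measures with Arbitrary Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koehler, Lifshitz, Minzer and Mossel extended the influence theorems of Kahn--Kalai--Linial (KKL) and Talagrand to Markov random fields with bounded degree, bounded marginals and a log-Sobolev inequality. We show that for Boolean functions these theorems follow from mixing alone. If a measure on a finite product space and all of its pinnings satisfy the log-Sobolev inequality with constant $\rho$, then both theorems hold, with the optimal logarithmic gain and with constants depending only on $\rho$. There is no underlying graph, the interactions may have any order and any norm, and hard constraints are allowed. The hypothesis on pinnings cannot be dropped: we give a measure with bounded marginals and a dimension-free log-Sobolev inequality under which a balanced function has all influences $O(1/n)$.
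\end{abstract}

\section{Introduction}
Kahn, Kalai and Linial \cite{KKL} proved that every balanced Boolean function of $n$ independent fair bits has a variable of influence $\Omega(\log n/n)$. This matches the tribes example of Ben-Or and Linial \cite{BL}. Talagrand \cite{Tal} strengthened the theorem to an inequality involving all the influences.

Several works extend these results to dependent variables. The semigroup proof of Cordero-Erausquin and Ledoux \cite{CL} isolates two ingredients:
\begin{itemize}
\item a log-Sobolev inequality, and
\item approximate commutation of the semigroup with the partial derivatives.
\end{itemize}
The first is a statement about mixing. The second has been obtained from assumptions on the interactions. V\"ollering \cite{Vol} treated interacting particle systems. Koehler, Lifshitz, Minzer and Mossel \cite{KLMM} treated Markov random fields of bounded degree, and Chen, Chen and Zhang \cite{CCZ} treated measures satisfying curvature or Dobrushin-type conditions.

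We prove the KKL theorem, and Talagrand's inequality for Boolean functions, with no assumption on the interactions. We ask only that the log-Sobolev inequality survive conditioning on coordinates, as it does under the standard high-temperature criteria. The proof uses no commutation estimate. Its main tool is a randomized decision tree which tends to reveal the coordinates that are becoming pivotal, and which nevertheless learns little about any function.

\section{Definitions and Main Results}

\paragraph{Glauber dynamics.}
Let $\Sigma$ be a finite set, let $\nu$ be a probability measure on $\Sigma^n$, and let $X\sim\nu$. Functions are considered on the support of $\nu$. Let $P_i$ be conditional expectation given all coordinates except $i$, and put $L_i=P_i-I$. The Dirichlet form is $\cE(g)=\sum_i\|L_ig\|_2^2$.

\paragraph{Pinnings.}
A \emph{pinning} $\tau$ is an assignment of values, of positive probability, to a possibly empty set of coordinates. The other coordinates are \emph{free}. We write $\nu_\tau$ for the conditional measure, and $\E_\tau$, $\Var_\tau$, $\Ent_\tau$, $\|\cdot\|_{r,\tau}$ for the corresponding quantities, where $\Ent(g)=\E[g\log g]-\E g\log\E g$. The Dirichlet form of $\nu_\tau$ is $\cE_\tau(g)=\sum_{i\text{ free}}\|L_ig\|_{2,\tau}^2$. For $\Lambda\subset[n]$ we regard $X_\Lambda$ as a random pinning.

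\begin{definition}
Let $D_ig(x)$ be the oscillation of $g$ over the points of the support that agree with $x$ outside coordinate $i$. The influence of $i$ on $f:\Sigma^n\to\{0,1\}$ is $I_i(f)=\Pr[D_if(X)\ne0]$.
\end{definition}

For fully supported $\nu$ this is the definition in \cite{KLMM}. Under hard constraints it counts only feasible changes, which makes our lower bounds stronger.

\subsection{Main Results}

\begin{assumption}\label{as}
There is $\rho\in(0,1]$ such that $\rho\Ent_\tau(g^2)\le2\cE_\tau(g)$ for every pinning $\tau$ and every real function $g$.
\end{assumption}

\begin{theorem}\label{thm:tal}
There is a constant $C_\rho$, depending only on $\rho$, such that under Assumption~\ref{as} every $f:\Sigma^n\to\{0,1\}$ satisfies
\begin{equation}\label{eq:tal}
\Var(f)\le C_\rho\sum_i\frac{I_i(f)}{1+\log(1/I_i(f))}
\end{equation}
and
\begin{equation}\label{eq:tal2}
\Var(f)\le C_\rho\sum_i\frac{\|L_if\|_2^2}{1+\log(\|L_if\|_2/\|L_if\|_1)}.
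\end{equation}
Terms with $I_i(f)=0$ are read as zero.
\end{theorem}

\begin{theorem}\label{thm:kkl}
There is $\alpha_\rho>0$ such that under Assumption~\ref{as} every $f:\Sigma^n\to\{0,1\}$ has a coordinate $i$ with $I_i(f)\ge\alpha_\rho\Var(f)\log(n)/n$.
\end{theorem}

Tribes show that the order $\log(n)/n$ is optimal. One might hope to assume the log-Sobolev inequality only for $\nu$ itself, that is, simply to delete the Markov property from the hypotheses of \cite{KLMM}. The resulting statement is false.

\begin{proposition}\label{prop:ex}
For every large odd $n$ there is a measure $\nu$ on $\{0,1\}^n$ with the following properties. It has $\nu(x)\le2\nu(y)$ for all adjacent $x,y$, and it satisfies the log-Sobolev inequality with an absolute constant. Under it, majority has variance $1/4$ and all influences $O(1/n)$.
\end{proposition}

To prove Theorem~\ref{thm:tal}, we pass to the pinning for which the inequality is worst, and compare two bounds on the variance that remains when a random $\eps$-fraction of the coordinates is left free. If the large influences contribute little, this variance is much larger than $\eps\Var(f)$ (Proposition~\ref{prop:ns}). On the other hand, further adaptive pinning brings the right-hand side of the inequality down by a factor of order $\eps$, while keeping a constant fraction of that variance (Theorem~\ref{thm:tree}). Extremality then bounds the remaining variance by $5\eps\Var(f)$. So the large influences must account for the variance in the worst case.

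\subsection{Applications to voting}
The coalition theorem of \cite{KKL,KLMM} extends to the same setting.

\begin{corollary}\label{cor:coal}
Let $n\ge2$, let $\nu$ on $\{\pm1\}^n$ satisfy Assumption~\ref{as}, and let $0<\eta\le1/2$. If $f:\{\pm1\}^n\to\{0,1\}$ is monotone and $\E f\ge\eta$, then there is a set $S$ with $|S|\le C_\rho\log(1/\eta)\,n/\log n$ such that overwriting the votes in $S$ by $1$ makes $f$ equal to $1$ with probability at least $1-\eta$.
\end{corollary}

\subsection{Comparison to Earlier Results}
In \cite{KLMM}, inequality \eqref{eq:tal2} is proved for fully supported Markov random fields, with a constant depending on $\rho$, the maximum degree, the alphabet size and a marginal bound. Theorem~1.1 of \cite{CCZ} gives \eqref{eq:tal} for fully supported measures on the cube with bounded marginals, when the Dobrushin matrix has $\ell_2$ operator norm bounded away from one from below and bounded $\ell_1$ operator norm. Those measures satisfy Assumption~\ref{as} (see Section~\ref{sec:ex}). The results of Graham and Grimmett \cite{GG} for monotone measures concern a different notion of influence, defined by conditioning.

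Our theorems do not subsume \cite{KLMM} in every respect. That paper needs the log-Sobolev inequality only for $\nu$, has polynomial constants, and allows real-valued $f$. We do not optimize $C_\rho$, and we leave open whether \eqref{eq:tal2} holds for all real-valued $f$ under Assumption~\ref{as}.

Several ideas in the proof come from elsewhere. Random restrictions and martingales were used to prove influence inequalities for product measures in \cite{KKKMS,EG}. Conservation of variance along a pinning process is central to the localization schemes of Chen and Eldan \cite{CE}. Chandrasekaran, Gaitonde, Moitra and Vasilyan \cite{CGMV} use the same noise operator as we do, under a Poincar\'e inequality for all pinnings, to obtain low-degree approximations. Proposition~\ref{prop:ns} is a weak analogue of Bourgain's noise sensitivity theorem \cite{Bou}, and its proof borrows the averaging over scales of Keith and Zhong \cite{KZ}.

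\section{Proof of Main Results}
Assumption~\ref{as} is in force throughout this section. It is inherited by every $\nu_\tau$, so each lemma may be applied under any pinning. The letters $c,C$ denote positive constants depending only on $\rho$, and subscripts indicate further dependence.

The log-Sobolev inequality implies the Poincar\'e inequality $\rho\Var_\tau\le\cE_\tau$. Applied to $\one_{X_i=s}$, it also shows that
\begin{equation}\label{eq:p}
\nu_\tau(X_i=s)\text{ is either $0$ or at least }p:=e^{-2/\rho}.
\end{equation}

\subsection{Flows and oblivious pinning}
A \emph{flow} for $g$ under $\nu_\tau$ is a family of functions $(w_i)$, indexed by the free coordinates, with $P_iw_i=0$ and $\sum_iw_i=g-\E_\tau g$. By the Poincar\'e inequality there is a unique flow of the form $v_i=-L_iU$. We call it the \emph{optimal flow} and put $\Theta_\tau(g)=\sum_i\|v_i\|_{2,\tau}^2$. Any flow $w$ has $\sum_i\langle w_i-v_i,v_i\rangle=\langle\sum_i(w_i-v_i),U\rangle=0$, so $\Theta_\tau(g)\le\sum_i\|w_i\|_{2,\tau}^2$.

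Let $G_i^g(\tau)^2=\Var_\tau(\E_\tau[g\mid X_i])$. We omit $\tau$ when it is empty. Every flow satisfies $\E[g\mid X_i]-\E g=\E[w_i\mid X_i]$. With \eqref{eq:p} and the Poincar\'e inequality, this gives
\begin{equation}\label{eq:si}
G_i^g\le\|w_i\|_1/p,\qquad\sum_i(G_i^g)^2\le\Theta(g)\le\Var(g)/\rho.
\end{equation}
The second bound is the known fact that a spectral gap implies spectral independence \cite{AJKPV2}.

For $0<u\le1/2$, call a random set $\Lambda$ \emph{$u$-oblivious} if it is independent of $X$ and contains the coordinates independently, each with probability at most $1-u$. Then
\begin{equation}\label{eq:add}
\Pr[\Lambda=S\cup\{j\}]\le u^{-1}\Pr[\Lambda=S]\qquad(j\notin S).
\end{equation}
For $K\ge1$, call an event $A$ \emph{$K$-rare} if $\Pr[A\mid\Lambda]\le e^{-K}$ almost surely. The event may depend on additional randomness.

\begin{lemma}\label{lem:rare}
Let $Z$ be a real function of pinnings, and let $\Gamma Z(\tau)=\sum_{j\text{ free}}\Var_\tau Z(\tau,X_j)$. If $\Lambda$ is $u$-oblivious and $A$ is $K$-rare, then
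\[
\E[\one_AZ(X_\Lambda)^2]\le\frac C{uK}\,\E\big[Z(X_\Lambda)^2+\Gamma Z(X_\Lambda)\big].
\]
\end{lemma}
\begin{proof}
Condition on $\Lambda$ and write $Z=Z(X_\Lambda)$. Since $\E e^{K\one_A}\le2$, the variational formula for entropy gives $K\E[\one_AZ^2]\le\Ent(Z^2)+\E Z^2$. By the log-Sobolev inequality, $\Ent(Z^2)\le C\sum_{j\in\Lambda}\E\Var(Z\mid X_{\Lambda\setminus j})$. Average over $\Lambda$ and use \eqref{eq:add}.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $v^\tau$ be the optimal flow for $g$ under $\nu_\tau$. Put $q_i(\tau)=\|v_i^\tau\|_{1,\tau}$, with $q_i(\tau)=0$ if $i$ is pinned. If $\Lambda$ is $u$-oblivious and $A_1,\dots,A_n$ are $K$-rare, then
\[
\E\,\Theta_{X_\Lambda}(g)\le C_u\Theta(g),\qquad
\sum_i\E[\one_{A_i}q_i(X_\Lambda)^2]\le\frac{C_u}K\Theta(g).
\]
\end{lemma}
\begin{proof}
Let $v_i=-L_iU$ be the optimal flow under $\nu$, and pin a single coordinate $j$. Under $\nu_{X_j}$, the family $(v_i)_{i\ne j}$ is the optimal flow for $g-v_j$. By linearity $v_i^{X_j}=v_i+z_i$, where $z$ is the optimal flow for $v_j$ under $\nu_{X_j}$. By \eqref{eq:si},
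\begin{equation}\label{eq:z}
\E\sum_{i\ne j}z_i^2\le\|v_j\|_2^2/\rho.
\end{equation}
Moreover $\E\sum_{i\ne j}v_iz_i=\langle U,v_j-\E[v_j\mid X_j]\rangle\le\|v_j\|_2^2+G_j^U\|v_j\|_2$. Hence
\[
\E\,\Theta_{X_j}(g)-\Theta(g)\le C\|v_j\|_2^2+(G_j^U)^2.
\]
The right-hand sides sum to at most $C\Theta(g)$, by \eqref{eq:si} and $\Var(U)\le\Theta(g)/\rho$. The same holds under every pinning. We can generate $\Lambda$ in unit time by revealing coordinates at rates at most $\log(1/u)$, so Gr\"onwall's inequality proves the first claim.

For $i\ne j$ we have $|q_i(X_j)-\E[|v_i|\mid X_j]|\le\|z_i\|_{2,X_j}$. Therefore \eqref{eq:si} and \eqref{eq:z} give
\[
\sum_i\Gamma q_i\le2\sum_{i,j}\big(G_j^{|v_i|}\big)^2+\frac2\rho\sum_j\|v_j\|_2^2\le C\Theta(g).
\]
Also $\sum_iq_i^2\le\Theta(g)$. These bounds hold under every pinning, so the second claim follows from the first and Lemma~\ref{lem:rare}.
\end{proof}

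\begin{lemma}\label{lem:smooth}
Let $\Lambda$ be $u$-oblivious and let $Qg(x)=\E_\Lambda\E[g\mid X_\Lambda=x_\Lambda]$. Then
\[
\sum_i(D_iQg(x))^2\le\frac Cu\E_\Lambda\Var_{x_\Lambda}(g),\qquad
\sum_i\|D_iQg\|_2^2\le C_u\Theta(g).
\]
If $A_i\subset\Sigma^n$ satisfy $\nu(A_i)\le e^{-K}$ with $K\ge1$, then $\sum_i\|\one_{A_i}D_iQg\|_2^2\le C_u\Theta(g)/K$.
\end{lemma}
\begin{proof}
The oscillation of $\E[g\mid X_\Lambda=x_\Lambda]$ in direction $i$ vanishes if $i\notin\Lambda$. Otherwise it is at most $CG_i^g(x_{\Lambda\setminus i})$, by \eqref{eq:p}. Jensen's inequality and \eqref{eq:add} give $(D_iQg(x))^2\le(C/u)\E_\Lambda G_i^g(x_\Lambda)^2$. Now apply \eqref{eq:si} and Lemma~\ref{lem:flow}.
\end{proof}

Next we bound the variance lost by revealing coordinates in a set $F$, using only the part of a flow that lies in $F$.

\begin{lemma}\label{lem:info}
Let $w$ be any flow for $g$, let $\Lambda\subset F$ be $u$-oblivious, and put $\mathcal I=\Var(g)-\E\Var_{X_\Lambda}(g)$.
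\begin{enumerate}
\item[(a)] For every $\delta>0$, we have $\mathcal I\le\sum_{i\in F}\big(\delta\|w_i\|_2^2+C_{u,\delta}\|w_i\|_1^2\big)$.
\item[(b)] If every element of $F$ is included with probability $1-e^{-\gamma}$, where $\gamma\le1/2$, then
$\mathcal I\le\sum_{i\in F}\big(\gamma(G_i^g)^2+C\gamma^2\|w_i\|_2^2\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\E[w_i\mid X_F]=0$ for $i\notin F$, we may assume $g=\sum_{i\in F}w_i$. Then $\Theta(g)\le S:=\sum_{i\in F}\|w_i\|_2^2$.

(a) We have $\mathcal I=\langle g,Qg\rangle\le\sum_{i\in F}\E[|w_i|\,D_iQg]$. Split the $i$th term according to the event $|w_i|>e^K\|w_i\|_1$, which has probability at most $e^{-K}$. By Cauchy--Schwarz and Lemma~\ref{lem:smooth},
\[
\mathcal I\le e^K\Big(C_uS\sum_{i\in F}\|w_i\|_1^2\Big)^{1/2}+(C_u/K)^{1/2}S.
\]
Take $K$ large and use the arithmetic-geometric mean inequality.

(b) Reveal the coordinates of $F$ at rate one, and let $\phi(t)$ be the expected variance lost by time $t$. Then $\mathcal I=\phi(\gamma)$ and $\phi'(t)=\E\sum_{j\in F}(G_j^g)^2$, evaluated at the current pinning. Differentiating again, $\phi''(t)$ is at most the expectation of
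\begin{equation}\label{eq:pairs}
\sum_{j\ne l}\Big(\Var\E[g\mid X_j,X_l]-(G_j^g)^2-(G_l^g)^2\Big),
\end{equation}
computed under the current pinning, with $j,l$ ranging over the free elements of $F$.

Under this pinning, let $v$ be the optimal flow, and put $e_j=\E[v_j\mid X_j]$ and $e_{jl}=\E[v_j\mid X_j,X_l]-e_j$. Then $\E[g\mid X_j,X_l]-\E g=(e_j+e_{jl})+(e_l+e_{lj})$. We have $e_{jl}\perp e_j$, and $e_j+e_{jl}\perp e_l$ because $P_jv_j=0$. So the summand in \eqref{eq:pairs} equals
\[
\|e_{jl}+e_{lj}\|_2^2-2\langle e_j,e_l\rangle.
\]
Applying \eqref{eq:si} conditionally on $X_j$ gives $\sum_l\|e_{jl}\|_2^2\le\|v_j\|_2^2/\rho$. Also $-\sum_{j\ne l}\langle e_j,e_l\rangle\le\sum_j\|e_j\|_2^2$. Thus \eqref{eq:pairs} is at most $C\sum_j\|v_j\|_2^2$. Lemma~\ref{lem:flow} with $u=1/2$ now gives $\phi''\le CS$ on $[0,\gamma]$.
\end{proof}

Finally we need small-set expansion for pinning.

\begin{lemma}\label{lem:sse}
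If $\Lambda$ is $u$-oblivious and $B\subset\Sigma^n$, then $\E[\nu_{X_\Lambda}(B)^2]\le\nu(B)^{1+\rho u/2}$.
\end{lemma}
\begin{proof}
Assume $b=\nu(B)>0$. Enlarging $\Lambda$ only increases the left-hand side. So we may take $\Lambda$ to be the set of coordinates whose rate-one Poisson clock has not rung by time $t$, where $e^{-t}=1-u$. Starting from $g_0=\one_B$, apply $P_j$ whenever clock $j$ rings, and call the result at time $s$ $g_s$. Given the clocks, $\|g_s\|_1=b$ and $\E[g_t\mid X_\Lambda]=\nu_{X_\Lambda}(B)$. It therefore suffices to bound $y(t)$, where $y(s)=\E\|g_s\|_2^2$.

The log-Sobolev inequality, the elementary bound $\Ent(g^2)\ge\|g\|_2^2\log(\|g\|_2^2/\|g\|_1^2)$ and Jensen's inequality give
\[
y'=-\E\,\cE(g_s)\le-\frac\rho2\,y\log(y/b^2).
\]
Hence $\log(y(t)/b^2)\le(1-u)^{\rho/2}\log(1/b)\le(1-\rho u/2)\log(1/b)$.
\end{proof}

\subsection{A noise sensitivity inequality}
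Let $N_f(t)=\E\Var_{X_\Lambda}(f)$, where each coordinate is left free independently with probability $t$.

\begin{proposition}\label{prop:ns}
There are $\eps_0,\delta_0\in(0,1/2)$, depending only on $\rho$, such that for every $f:\Sigma^n\to\{0,1\}$ and every $0<\eps\le\eps_0$,
\[
\Var(f)\le\frac{N_f(\eps)}{10\eps}+C\sum_{i:\,I_i(f)>\delta_0}I_i(f).
\]
\end{proposition}
\begin{proof}
Let $f_t=Qf$ for the random set defining $N_f(t)$. Since $f$ is Boolean, $\E|f-f_t|=2N_f(t)$. Lemma~\ref{lem:smooth} gives $\cE(f_t)\le CN_f(t)/t$ and the pointwise bound $\sum_i(D_if_t)^2\le C/t$. Put $\Phi=N_f(\eps)/\eps$. For $t\ge\eps$, the Poincar\'e inequality under pinnings gives
\[
N_f(t)\le2N_{f_\eps}(t)+2\|f-f_\eps\|_2^2\le\frac{2t}\rho\cE(f_\eps)+4N_f(\eps)\le Ct\Phi.
\]

Let $m$ be a large integer, let $t_k=4^{-k}/m$ for $1\le k\le m$, and set $\eps_0=t_m$. Let $\chi$ equal $0$ on $[0,1/4]$, equal $1$ on $[3/4,1]$, and be linear in between. Put $g_k=\chi(f_{t_k})$ and $H_k=\{|f-f_{t_k}|>1/4\}$. Then $g_k=f$ outside $H_k$, and $\nu(H_k)\le Ct_k\Phi$.

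Join two points $x,y$ of the support if they differ in one coordinate, and give this edge weight $\min(\nu(x),\nu(y))$. Let $\nabla g$ be the vector of differences of $g$ along the edges, in the weighted $\ell_2$ space. Then $\cE(g)\le\|\nabla g\|^2$. By \eqref{eq:p}, each point has at most $1/p$ neighbors in each direction. Write $\nabla g_k=a_k+b_k$, where $a_k$ is the part on the edges meeting $H_k$. For $l\le k$, the pointwise bound gives
\[
|\langle a_k,a_l\rangle|\le\frac{C\nu(H_k)}{\sqrt{t_kt_l}}\le C2^{l-k}\Phi,
\qquad\text{so}\qquad\Big\|\frac1m\sum_ka_k\Big\|^2\le\frac{C\Phi}m.
\]
If $b_k\ne0$ on an edge in direction $i$, then $|b_k|=1$ there, and both endpoints satisfy $D_if\ne0$ and $D_if_{t_k}\ge1/2$. Apply the last part of Lemma~\ref{lem:smooth} to those sets $\{D_if\ne0\}$ that have measure at most $\delta_0$. This gives
\[
\|b_k\|^2\le C\sum_{I_i(f)>\delta_0}I_i(f)+\frac{C_m}{\log(1/\delta_0)}\Var(f).
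\]
The average $g=\frac1m\sum_kg_k$ satisfies $\|f-g\|_2^2\le C\Phi/m$. Therefore
\[
\Var(f)\le2\|f-g\|_2^2+\frac2\rho\|\nabla g\|^2
\le\frac{C\Phi}m+C\sum_{I_i(f)>\delta_0}I_i(f)+\frac{C_m}{\log(1/\delta_0)}\Var(f).
\]
Choose $m$ large and then $\delta_0$ small.
\end{proof}

\subsection{Adaptive pinning}
The next theorem is the core of the proof. For $T\ge1$, let $\omega_T(t)=t/(T+\log(1/t))$, with $\omega_T(0)=0$.

\begin{theorem}\label{thm:tree}
There is $\eps_1=\eps_1(\rho)>0$ such that for every $0<\eps\le\eps_1$ there is $T=T(\eps,\rho)\ge1$ with the following property. For any sets $B_1,\dots,B_n\subset\Sigma^n$ there is a random pinning $\tau$ such that
\begin{align}
N_f(\eps)&\le2\,\E\Var_\tau(f)+\eps\Var(f)&&\text{for every real }f,\label{eq:keep}\\
\E\big[\one_{i\text{ free in }\tau}\,\omega_T(\nu_\tau(B_i))\big]&\le2\eps\,\omega_T(\nu(B_i))&&\text{for every }i.\label{eq:gain}
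\end{align}
\end{theorem}

Oblivious pinning satisfies \eqref{eq:keep} but not \eqref{eq:gain}. It leaves $i$ free with probability $\eps$, but it can also shrink $\log(1/\nu(B_i))$ by a factor $\eps$. We compensate by making further attempts to reveal $i$ whenever the conditional probability of $B_i$ rises.

\paragraph{The process.}
Assume $\eps\le1/2$ and put $R=\log(1/\eps)$. We will choose $\beta\ge4/\rho$ large in terms of $\eps$ and $\rho$, and then $K\ge\log(1/p)$ large in terms of $\eps$, $\beta$ and $\rho$. Put
\[
\gamma=\beta^{-2},\qquad T=2K/\gamma.
\]
Coordinates of $X$ are revealed one at a time, in rounds $k=0,1,\dots$. Let $M_j$ be the probability of $B_j$ under the current pinning. If $\nu(B_j)>0$, coordinate $j$ \emph{signals} whenever $M_j$ first reaches or exceeds one of the levels $e^{2Kl}\nu(B_j)$, $l=1,2,\dots$. Let $W_k$ be the set of coordinates that signal in round $k$, and let $F_k\subset W_k$ be the set of those that signal at least twice in that round. Both sets are empty for $k<0$. Define
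\[
r_{k,j}=\begin{cases}
R&\text{if $k=0$ or $j\in F_{k-1}\cup F_{k-2}$},\\
\gamma&\text{otherwise, if $j\in W_{k-3}$},\\
0&\text{otherwise}.
\end{cases}
\]
Let $\xi_{k,j}$ be independent rate-one exponential clocks, independent of $X$. In round $k$, each free coordinate $j$ with $\xi_{k,j}\le r_{k,j}$ is revealed at time $\xi_{k,j}$. The total number of signals is bounded, so the process stops after boundedly many rounds. Let $\tau$ be the final pinning.

Let $\tau_k$ and $\cF_k$ be the pinning and the history at the start of round $k$. Once all the clocks are fixed, the process is a decision tree. So the conditional law of $X$ is always the current pinned measure, and each $M_j$ is a martingale. By \eqref{eq:p}, one revealed coordinate multiplies $M_j$ by at most $e^K$. In particular levels are crossed one at a time, and Doob's inequality gives
\begin{equation}\label{eq:doob}
\Pr[\,j\text{ signals again}\mid\text{the history up to a signal of $j$, all clocks}\,]\le e^{-K}.
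\end{equation}
Given any history, the expected number of future signals of $j$ is therefore at most $2$.

\begin{proof}[Proof of \eqref{eq:keep}]
The number of rounds is not bounded in terms of $\eps$ and $\rho$, so a small loss of variance in each round would not be enough. We control the total loss with a Bellman function.

\medskip\noindent\emph{Step 1: the Bellman function.}
Write $\Var_k,\cE_k$ for $\Var_{\tau_k},\cE_{\tau_k}$. Put
\[
\beta_{k,j}=\beta+\frac\beta5\,\E\big[\#\{l\ge k:j\in W_{l-3}\}\mid\cF_k\big]\in[\beta,2\beta].
\]
Then $\beta_{k,j}-\E[\beta_{k+1,j}\mid\cF_k]=\frac\beta5\one_{j\in W_{k-3}}$. Define
\[
\Xi_k=\max_{h,a}\Big\{\Var_k\Big(f+h+\sum_ja_j(X_j)\Big)-\beta\cE_k(h)-\sum_j\beta_{k,j}|a_j|^2\Big\}.
\]
Here $h$ is any real function, $a_j\in\mathbb R^\Sigma$, and $|\cdot|$ is the Euclidean norm. The Poincar\'e inequality gives
\begin{equation}\label{eq:pen}
\Var_k\Big(h+\sum_ja_j(X_j)\Big)\le\frac2\rho\big(\cE_k(h)+|a|^2\big).
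\end{equation}
Since $\beta\ge4/\rho$, the objective is a concave quadratic with a maximizer $(h_k,a_k)$, and its value at any $(h,a)$ is at most
\begin{equation}\label{eq:conc}
\Xi_k-\frac\beta2\big(\cE_k(h-h_k)+|a-a_k|^2\big).
\end{equation}
Put $g_k=f+h_k+\sum_ja_{k,j}(X_j)$. From \eqref{eq:pen}, and from \eqref{eq:conc} at $(0,0)$, we get
\begin{equation}\label{eq:comp}
\Var_k(f)\le\Xi_k\le2\Var_k(f),\qquad\Var_k(g_k)\le4\Var_k(f).
\end{equation}
Stationarity in $h$ says that $v_{k,j}=-\beta L_jh_k$ is the optimal flow for $g_k$ under $\nu_{\tau_k}$. We set $v_{k,j}=0$ for pinned $j$. Stationarity in $a$ says that $\beta_{k,j}a_{k,j}(s)=\Cov_{\tau_k}(g_k,\one_{X_j=s})$. Writing $G_{k,j}=G_j^{g_k}(\tau_k)$, we obtain
\begin{equation}\label{eq:aG}
p\,G_{k,j}^2\le\beta_{k,j}^2|a_{k,j}|^2\le G_{k,j}^2.
\end{equation}

Evaluate all flows at $X$, put $d_{-1}=0$, and define
\begin{align*}
d_k&=\E\Big[\sum_j(v_{k+1,j}-v_{k,j})^2+\beta^2|a_{k+1}-a_k|^2+\sum_{j\in W_{k-3}}G_{k,j}^2\Big],\\
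\iota_k&=\E\big[\Var_k(g_k)-\Var_{k+1}(g_k)\big].
\end{align*}
Insert $(h_k,a_k)$ into the problem defining $\Xi_{k+1}$. In expectation, the variance term falls by $\iota_k$. The first penalty falls by $\beta^{-1}\E\sum_jv_{k,j}^2$, summed over the coordinates revealed in round $k$. The second penalty falls by $\frac\beta5\E\sum_{j\in W_{k-3}}|a_{k,j}|^2$. Using \eqref{eq:conc} at time $k+1$ and \eqref{eq:aG}, we conclude that
\begin{equation}\label{eq:bell}
\E\,\Xi_{k+1}-\E\,\Xi_k\ge\frac c\beta\,d_k-\iota_k.
\end{equation}
We also have
\begin{equation}\label{eq:slow}
\E\Var_{k+1}(g_{k+1}-g_k)\le C\beta^{-2}d_k,\qquad d_0\le C\Var(f).
\end{equation}
The first bound follows from \eqref{eq:pen}, and the second from \eqref{eq:si}, \eqref{eq:comp} and \eqref{eq:aG}.

We will show that, for $K$ large enough,
\begin{equation}\label{eq:claim}
\iota_k\le C\beta^{-2}\sum_{l=k-2}^{k+2}d_l\qquad(k\ge1).
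\end{equation}
Granting this, sum \eqref{eq:bell} over $k\ge1$. For $\beta$ large, we get
\[
2\,\E\Var_\tau(f)\ge\E\,\Xi_1-C\beta^{-2}d_0\ge\E\Var_1(f)-\eps\Var(f).
\]
Since $\E\Var_1(f)=N_f(\eps)$, this is \eqref{eq:keep}.

\medskip\noindent\emph{Step 2: splitting a round.}
Fix $k\ge1$. The quantity $\iota_k$ does not depend on the order in which the coordinates of round $k$ are revealed. Reveal them in three successive groups:
\[
\{j\in W_{k-3}:\xi_{k,j}\le\gamma\},\qquad
\{j\in F_{k-2}:\xi_{k,j}\le R\},\qquad
\{j\in F_{k-1}:\xi_{k,j}\le R\}.
\]
Each $j\in W_{k-3}$ is in the first group with probability at least $\gamma/2$, independently of $X$ and $\cF_k$, and in that case $v_{k+1,j}=0$. So $\gamma\,\E\sum_{j\in W_{k-3}}v_{k,j}^2\le2d_k$. By Lemma~\ref{lem:info}(b), the first group contributes at most $C\gamma d_k$ to $\iota_k$.

Now consider the group defined by $F_l$, where $l\in\{k-2,k-1\}$ and $l\ge0$. The expected variance lost in this group is a nonnegative quadratic form in the function, dominated by $\E\Var_k$. By \eqref{eq:slow}, we may replace $g_k$ by $g_l$ at the cost of a factor $2$ and an additive term $C\beta^{-2}(d_{k-2}+d_{k-1})$. Let $\mathcal I$ be the expected variance of $g_l$ lost in this group. It remains to bound $\mathcal I$.

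\medskip\noindent\emph{Step 3: coordinates that signal twice carry little variance.}
We argue conditionally on $\cF_l$, under $\nu_{\tau_l}$, and then average. Write $v_j=v_{l,j}$ and $u=\eps^3$.

From the start of round $l$ to the end of our group, the rules for revealing coordinates involve the set $F_l$ and otherwise only $\cF_l$-measurable sets. Let $\Lambda$ be the set of coordinates, free in $\tau_l$, that these rules would reveal if $F_l$ were replaced by the empty set. At most three rounds are involved, so $\Lambda$ is $u$-oblivious. It contains everything revealed in round $l$, and all its elements are revealed before our group. Put
\[
\sigma=(\tau_l,X_\Lambda),\qquad S_1=\E\sum_{j\in\Lambda}v_j^2,\qquad S_2=\E\sum_{j\in W_l}v_j^2.
\]
Using extra independent coins, enlarge $\Lambda$ to a set $J$ with $\Pr[j\in J]=\Pr[j\in\Lambda]/(1-u)$. Given $J$, the set $\Lambda$ is still $u$-oblivious. The function $g_J=\sum_{j\in J}v_j$ satisfies $\E\,\Theta_{\tau_l}(g_J)\le2S_1$. Let $z$ be its optimal flow under $\nu_\sigma$. Since $\Lambda\subset J$,
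\[
w_i=\one_{i\notin J}\,v_i+z_i
\]
is a flow for $g_l$ under $\nu_\sigma$. We set $w_i=z_i=0$ for $i$ pinned in $\sigma$.

Condition on $J$, on $\sigma$ and on the clocks of round $l$. This determines $F_l$. The coordinates still to be revealed by the end of our group then form a $u$-oblivious subset of $F_l$. Lemma~\ref{lem:info}(a) gives
\begin{equation}\label{eq:I}
\mathcal I\le\E\sum_{i\in F_l}\big(\delta\|w_i\|_{2,\sigma}^2+C_{u,\delta}\|w_i\|_{1,\sigma}^2\big).
\end{equation}
Given $J$, the events $\{i\in F_l\}$ are $K$-rare by \eqref{eq:doob}. Lemma~\ref{lem:flow}, applied to $g_J$, yields
\[
\E\sum_{i\in F_l}\|w_i\|_{2,\sigma}^2\le2S_2+C_uS_1,\qquad
\E\sum_{i\in F_l}\|z_i\|_{1,\sigma}^2\le\frac{C_u}KS_1.
\]
To treat $\|v_i\|_{1,\sigma}$, condition on the history up to the first signal of $i$ in round $l$, on the event $i\in W_l$. The part of $\Lambda$ not yet revealed is $u$-oblivious, because the clocks are memoryless, and $\{i\in F_l\}$ is still $K$-rare by \eqref{eq:doob}. The function $Z(\sigma)=\E_\sigma|v_i|$ satisfies $Z^2+\Gamma Z\le C\E_\sigma v_i^2$ by \eqref{eq:si}. So Lemma~\ref{lem:rare} gives
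\[
\E\sum_{i\in F_l}\|v_i\|_{1,\sigma}^2\le\frac{C_u}KS_2.
\]
Insert these three bounds in \eqref{eq:I}. Choosing $\delta$ small and then $K$ large, we obtain
\[
\mathcal I\le\beta^{-4}(S_1+S_2).
\]

If $j\in\Lambda$ then $v_{l+3,j}=0$, so $S_1\le3(d_l+d_{l+1}+d_{l+2})$. If $j\in W_l$ and $\xi_{l+3,j}\le\gamma$ then $v_{l+4,j}=0$. This clock is independent of $X$ and $\cF_{l+1}$, so $\frac\gamma2S_2\le4(d_l+\dots+d_{l+3})$. Since $\gamma=\beta^{-2}$, this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:gain}]
Fix $i$ with $\nu(B_i)>0$, and write $M=M_i$ and $\lambda=\log(1/M)$. Consider the modified process in which $i$ is never revealed, although its signals and the numbers $r_{k,i}$ are still recorded. The original process leaves $i$ free exactly when $\xi_{k,i}>r_{k,i}$ for all $k$, and then the two processes agree. Put $r=\sum_kr_{k,i}$. Let $\widetilde\E$ denote expectation for the modified process with $X$ conditioned to lie in $B_i$. Then
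\begin{equation}\label{eq:tilt}
\E\big[\one_{i\text{ free}}\,\omega_T(\nu_\tau(B_i))\big]
=\nu(B_i)\,\widetilde\E\Big[\frac{e^{-r}}{T+\lambda_{\rm final}}\Big].
\end{equation}
Let $\lambda^*$ equal $\log(1/\nu(B_i))$ minus $2K$ times the number of signals of $i$ so far, and put $V=1/(T+\lambda^*)$. We always have $\lambda^*\ge0$ and $\lambda>\lambda^*-2K$, and at a signal $\lambda\le\lambda^*$. Consequently $1/(T+\lambda)\le2V$, and each signal multiplies $V$ by at most $1+2K/T\le e^\gamma$.

Call a maximal interval $[k,k']$ of rounds $l$ with $i\in F_l$ a \emph{run}. For such a run, let $\theta$ be the time of the second signal of $i$ in round $k$, and put
\[
Y=\eps^{k'-k+1}\,\frac{V(\text{end of round }k')}{V(\theta)}.
\]
We claim that
\begin{equation}\label{eq:run}
\widetilde\E[Y\mid\text{the history up to }\theta]\le C_1,
\end{equation}
where $C_1\ge1$ depends only on $\rho$.

Condition on that history. For $m\ge1$ put $y_m=\rho\eps^m\lambda(\theta)/4$. Let $A_m$ be the event that $M\ge e^{-y_m}$ at some time between $\theta$ and the end of round $k+m-1$. Let $\theta'$ be the first such time, or the end of that round if there is none. Every coordinate revealed in this period has one of its $m$ clocks at most $R$, and the coordinates with this property form an $\eps^m$-oblivious set. By Jensen's inequality and Lemma~\ref{lem:sse},
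\[
\widetilde\E M(\theta')=\frac{\E M(\theta')^2}{M(\theta)}\le e^{-2y_m}.
\]
So $A_m$ has probability at most $e^{-y_m}$ under $\widetilde\E$. Outside $A_m$, we have $\lambda^*\ge y_m$ at the end of round $k+m-1$. Therefore
\[
V(\theta)\,\widetilde\E Y\le\sup_{m\ge1}\frac{\eps^m}{T+y_m}+\frac1T\sum_{m\ge1}\eps^me^{-y_m}
\le\frac1{T+\rho\lambda(\theta)/4}+\frac C{T(1+\lambda(\theta))}\le C_1V(\theta).
\]
This proves \eqref{eq:run}. Each $Y$ is determined before the next run begins, so $\widetilde\E\prod_{\rm runs}(Y/C_1)\le1$.

We now compare the growth of $V$ with $r$. Round $0$ contributes $R$ to $r$. A run $[k,k']$ contributes $R$ in each of the $k'-k+2$ rounds of $[k+1,k'+2]$, and these intervals are disjoint for distinct runs. The signals not accounted for by the factors $Y$ are the first two of each run, and those in rounds $l$ containing exactly one signal of $i$. A signal of the second kind is offset by $r_{l+3,i}=\gamma$, unless $l+3$ lies in one of the intervals $[k+1,k'+2]$. That exception forces $l\in\{k-2,k-1\}$. So at most four signals per run are not offset, and on every trajectory
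\[
e^{-r}V_{\rm final}\le\eps\,V_{\rm initial}\prod_{\rm runs}\big(\eps e^{4\gamma}Y\big).
\]
Take $\eps_1=1/(eC_1)$. Since $4\gamma\le1$, the product has expectation at most one. Substituting in \eqref{eq:tilt} gives \eqref{eq:gain}.
\end{proof}

\subsection{The Talagrand and KKL Inequalities}
\begin{proof}[Proof of Theorem~\ref{thm:tal}]
Let $\eps=\min(\eps_0,\eps_1)$, and take $T$ from Theorem~\ref{thm:tree}. Both depend only on $\rho$. Assume that $f$ is not constant. Put $B_i=\{D_if\ne0\}$ and
\[
\Omega(\tau)=\sum_{i\text{ free in }\tau}\omega_T(\nu_\tau(B_i)).
\]
For free $i$, the number $\nu_\tau(B_i)$ is the influence of $i$ under $\nu_\tau$. If $\Omega(\tau)=0$ then $\Var_\tau(f)=0$, by the Poincar\'e inequality. There are finitely many pinnings, so there is a least $A$ such that $\Var_\tau(f)\le A\,\Omega(\tau)$ for all $\tau$. We show that $A\le C$.

Replacing $\nu$ by a pinned measure for which the ratio is largest, we may assume that $\Var(f)=A\,\Omega(\emptyset)>0$. Theorem~\ref{thm:tree} gives
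\[
N_f(\eps)\le2A\,\E\,\Omega(\tau)+\eps\Var(f)\le4\eps A\,\Omega(\emptyset)+\eps\Var(f)=5\eps\Var(f).
\]
By Proposition~\ref{prop:ns},
\[
\tfrac12\Var(f)\le C\sum_{I_i(f)>\delta_0}I_i(f)\le C\big(T+\log(1/\delta_0)\big)\,\Omega(\emptyset).
\]
Thus $A\le C$. Since $T\ge1$, this proves \eqref{eq:tal} for the original measure.

By \eqref{eq:p}, we have $p\one_{B_i}\le|L_if|\le\one_{B_i}$. So $\|L_if\|_2^2\ge p^2I_i(f)$ and $\|L_if\|_2/\|L_if\|_1\le I_i(f)^{-1/2}/p$, and \eqref{eq:tal2} follows from \eqref{eq:tal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kkl}]
Let $I=\max_iI_i(f)$. If $I\ge n^{-1/2}$ then $I\ge\log(n)/n$. Otherwise \eqref{eq:tal} gives $\Var(f)\le CnI/(1+\frac12\log n)$.
\end{proof}

\subsection{Application to coalitions}
\begin{proof}[Proof of Corollary~\ref{cor:coal}]
We use the greedy argument of \cite{KKL,KLMM}. Let $m=\E f$. By monotonicity and \eqref{eq:p}, overwriting input $i$ by $1$ raises the mean by at least $pI_i(f)$. Choose $i$ by Theorem~\ref{thm:kkl}. The mean rises by at least $c\,m(1-m)\log(n)/n$, so the odds $m/(1-m)$ are multiplied by at least $1+c\log(n)/n$. The new function is monotone and the measure is unchanged, so we can repeat. After at most $C\log(1/\eta)\,n/\log n$ steps the mean is at least $1-\eta$.
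\end{proof}

\section{Some examples}\label{sec:ex}

\paragraph{Tensorization of entropy.}
Suppose that under every pinning each feasible spin value has probability at least $p_0$, and that
\[
\Ent_\tau(g^2)\le C_0\sum_{i\text{ free}}\E_\tau\Ent(g^2\mid X_{[n]\setminus i})
\]
for all $g$. The one-site log-Sobolev inequality then gives Assumption~\ref{as}, with $\rho$ depending only on $p_0$ and $C_0$. Given the marginal bound, this covers the following classes.
\begin{itemize}
\item Fully supported measures whose Dobrushin matrix has $\ell_2$ operator norm at most $1-\delta$, by Marton's theorem \cite{Mar}. The condition is inherited by pinnings, and no bound on the $\ell_1$ norm is needed.
\item Ising models whose interaction matrix has its spectrum in an interval of length $1-\delta$ \cite{AJKPV1}.
\item Totally connected, spectrally independent spin systems of bounded degree \cite{CLV}. These include systems with hard constraints, such as the hard-core model in the uniqueness regime. The recent preprint \cite{DF} removes the degree bound for pairwise systems.
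\end{itemize}

\paragraph{Measures without local structure.}
Assumption~\ref{as} is preserved, with the same $\rho$, by taking products and by summing out any set of coordinates. By the Holley--Stroock principle, it is also preserved up to a constant factor when $\nu$ is reweighted by an arbitrary function bounded between two positive constants. The last two operations can make every pair of coordinates interact.

\paragraph{The log-Sobolev inequality without pinnings.}
Our counterexample thins out the middle layers of the cube. A bottleneck at zero magnetization is used for a different purpose in \cite{DF}. For Schreier graphs, O'Donnell and Wimmer \cite{OW} showed that a log-Sobolev inequality alone does not imply the KKL theorem.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
All constants in this proof are absolute. Let $\mu$ be uniform on $\{0,1\}^n$, let $|x|$ be the Hamming weight, and define
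\[
\nu(x)\propto\mu(x)\min\big\{1,\;2^{||x|-n/2|}/\sqrt n\big\}.
\]
The normalizing constant is of order one, so $\nu\le C\mu$. Adjacent points have ratio at most $2$. Majority is balanced by symmetry. A coordinate can be pivotal only on the two middle layers, which have $\nu$-measure $O(1/n)$.

It remains to prove the log-Sobolev inequality. Given $g$, let $e_k$ be the average of $(g(x)-g(y))^2$ over the edges between layers $k$ and $k+1$. Put $\kappa_k=(n-k)\,\nu(|X|=k)$, which is comparable to $(k+1)\,\nu(|X|=k+1)$. Then $\cE(g)\asymp\sum_k\kappa_ke_k$. With $\varphi(k)=\E[g^2\mid|X|=k]^{1/2}$, we have
\[
\Ent(g^2)=\E\Ent(g^2\mid|X|)+\Ent(\varphi(|X|)^2).
\]

Lee and Yau \cite{LY} proved that, for $0<k<n$, the uniform measure on layer $k$ satisfies
\[
\Ent(g^2)\le C\,\frac{k(n-k)}n\log\frac{n^2}{k(n-k)}\;\E(g(x)-g(x'))^2,
\]
where $x'$ is obtained from $x$ by exchanging a random one with a random zero. The prefactor is at most $Cn$. Route the exchange through layer $k+1$ if $k<n/2$, and through layer $k-1$ otherwise. This bounds the expectation by $4e_k$ or $4e_{k-1}$ respectively. Hence $\E\Ent(g^2\mid|X|)\le C\cE(g)$.

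By Minkowski's inequality, $(\varphi(k+1)-\varphi(k))^2\le e_k$. In the window $|k-n/2|\le\sqrt n$ we have $\kappa_k\asymp\min\{\sqrt n,2^{|k-n/2|}\}$, so the sum of $1/\kappa_k$ over the window is bounded. By Cauchy--Schwarz, $\varphi$ oscillates by at most $C\cE(g)^{1/2}$ in the window. Let $\psi$ interpolate linearly between the values of $\varphi$ at the two ends of the window, and agree with $\varphi$ elsewhere. As functions on the cube,
\[
\|\varphi-\psi\|_\infty^2\le C\cE(g),\qquad\cE_\mu(\psi)\le C\cE(g),
\]
where $\cE_\mu$ is the Dirichlet form of $\mu$.

For any probability measure, $\sup_s\Ent((\psi+s)^2)$ is comparable to $\inf_s\|\psi-s\|_*^2$, where $\|\cdot\|_*$ is the Orlicz norm associated with $t^2\log(1+t^2)$ \cite{BG}. The log-Sobolev inequality for $\mu$ therefore gives $\inf_s\|\psi-s\|_*^2\le C\cE(g)$ under $\mu$. The same holds under $\nu$, because $\nu\le C\mu$, and then for $\varphi$ by the triangle inequality. Thus $\Ent(\varphi(|X|)^2)\le C\cE(g)$.
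\end{proof}

\end{document}
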